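\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dete}{Det}
\newcommand{\ltf}{\lambda_{|_{\mathcal C^*}}}

\title{Minimal locating-dominating sets and the gap between\\ metric dimension and determining number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garijo, Gonz\'alez and M\'arquez proved that the largest difference between the metric dimension and the determining number of a graph of order $n$ lies between $\lfloor n/2\rfloor-1$ and $\lfloor 2n/3\rfloor+1$, by comparing it with the locating-domination number of twin-free graphs. We give a short, self-contained proof of their theorem, including its algorithmic part. The main step takes two paragraphs: every minimal locating-dominating set of a twin-free graph splits into two parts, each of which forms a locating-dominating set together with the vertices outside the original set. The reduction to twin-free graphs is done by turning one twin at a time into a leaf. In a separate section, we lower the best bound known to us on the locating-domination number of a twin-free graph from $\lceil 5n/8\rceil$ to $\lfloor 3n/5\rfloor$.
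\end{abstract}

\section{Introduction and preliminaries}\label{sec:intro}

A set of vertices that identifies every vertex of a graph by its distances also destroys every symmetry of the graph, but far fewer vertices may suffice for the second task. Boutin~\cite{boutin} asked how large the gap can be. This paper gives a simpler proof of the answer obtained by Garijo, Gonz\'alez and M\'arquez~\cite{ggm}. We begin with the parameters involved.

Let $G=(V,E)$ be a connected graph\footnote{All graphs are finite and simple, and $n$ stands for the order. We write $N(v)$ for the open neighborhood of $v$ and $\overline G$ for the complement of $G$. A \emph{leaf} is a vertex of degree 1.}. A set $S\subseteq V$ is \emph{determining} if the identity is the only automorphism fixing each of its vertices. It is \emph{resolving} if no two vertices have the same distance to each vertex of $S$. The smallest sizes of such sets are the \emph{determining number} $\dete(G)$ and the \emph{metric dimension} $\dim(G)$.

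The next definitions do not need connectivity. The \emph{trace} on $S$ of a vertex $v\notin S$ is $N(v)\cap S$. We say that $S$ \emph{locates} a set $X\subseteq V\setminus S$ if the vertices of $X$ have nonempty and pairwise different traces on $S$. A set $D$ is \emph{locating-dominating}~\cite{slater} if it locates $V\setminus D$, and $\lambda(G)$ is the smallest size of such a set. Supersets of locating-dominating sets are locating-dominating. Two different vertices $u,v$ are \emph{twins} if they have the same trace on $V\setminus\{u,v\}$, and a graph without twins is \emph{twin-free}.

In a connected graph, a locating-dominating set is resolving, since distances determine traces. A resolving set is determining, since automorphisms preserve distances~\cite{boutin,erwin}. Hence
\begin{equation}\label{eq:chain}
\dete(G)\leq\dim(G)\leq\lambda(G).
\end{equation}
As in~\cite{ggm}, let $(\dim-\dete)(n)$ and $(\lambda-\dete)(n)$ be the maxima of $\dim(G)-\dete(G)$ and $\lambda(G)-\dete(G)$ over connected graphs of order $n$. Let $\ltf(n)$ be the maximum of $\lambda(G)$ over connected twin-free graphs of order $n$. C\'aceres et al.~\cite{cagapuse} placed the first function between $\lfloor 2n/5\rfloor-2$ and $n-2$. The main result of~\cite{ggm}, stated there as Theorems 2.2, 3.6 and 5.3 and summarized in Corollary 5.4, improves both bounds.

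\begin{theorem}{\rm\cite{ggm}}\label{main}
The following statements hold.
\begin{enumerate}
\item If $n\geq14$, then $(\dim-\dete)(n)\geq\lfloor\frac n2\rfloor-1$ and $(\lambda-\dete)(n)\geq\lfloor\frac n2\rfloor$.
\item If $n\geq4$, then $(\dim-\dete)(n)\leq(\lambda-\dete)(n)\leq\ltf(n)$.
\item If $n\geq4$, then $\ltf(n)\leq\lfloor\frac23n\rfloor+1$. A locating-dominating set of at most this size can be found in polynomial time in any connected twin-free graph of order $n$.
\end{enumerate}
\end{theorem}

The heart of the theorem is Statement 3, and we know of three earlier proofs of its bound. The original one builds a partition into three sets greedily, and follows the history of the algorithm to show that any two of the sets tell apart the vertices of the third. Foucaud, Henning, L\"owenstein and Sasse~\cite{fhls} obtain $\lfloor 2n/3\rfloor$. They start from a dominating set supplied by a theorem of Bollob\'as and Cockayne, enlarge it while it has at least as many traces as vertices, analyze how the classes of equal trace split, and balance two estimates. Bousquet, Chuet, Falgas-Ravry, Jacques and Morelle~\cite{bcfjm} obtain $\lceil 5n/8\rceil$ by maximizing the number of traces on the two sides over all bipartitions of $V$.

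Each of these arguments works with a specially constructed set and keeps track of its classes of equal trace. Our point is that an \emph{arbitrary} inclusion-minimal locating-dominating set will do, just as an arbitrary minimal dominating set does in Ore's theorem~\cite{ore}. No invariant has to be maintained and no traces have to be counted.

Sections~\ref{sec:lower}, \ref{sec:twins} and~\ref{sec:minimal} prove Statements 1, 2 and 3, respectively. They are independent of each other and use no outside results. Section~\ref{sec:better}, which is not needed for Theorem~\ref{main}, replaces the constant $\frac23$ by $\frac35$.

\section{Lower bounds on the two differences}\label{sec:lower}

We use the construction of~\cite{ggm}, with one change: when $n$ is odd, the spare vertex is left isolated before taking the complement. This treats both parities at once and gains one unit for odd $n$.

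\begin{theorem}\label{lower}
For every $n\geq14$,
$$(\dim-\dete)(n)\geq\lceil\tfrac n2\rceil-1\qquad\text{and}\qquad(\lambda-\dete)(n)\geq\lfloor\tfrac n2\rfloor.$$
\end{theorem}

\begin{proof}
Let $m=\lfloor n/2\rfloor\geq7$, and let $T$ be the tree on vertices $u_1,\dots,u_m$ formed by three paths of lengths $1$, $2$ and $m-4$ with a common end. Form $F$ by attaching a leaf $v_i$ to each $u_i$ and, if $n$ is odd, adding an isolated vertex $v_0$. An automorphism of $F$ preserves $T$, whose vertices are those of degree at least 2. The three paths have different lengths, so it is the identity. Thus $F$ and $\overline F$ have no nontrivial automorphism.

In $\overline F$, any two vertices have a common neighbor among $v_1,v_2,v_3$, so $\overline F$ is connected. Consider the $\lceil n/2\rceil$ blocks $B_i=\{u_i,v_i\}$ for $1\leq i\leq m$ and, if $n$ is odd, $B_0=\{v_0\}$. If a set misses two blocks $B_i$ and $B_j$, then all its vertices are at distance 1 from both $v_i$ and $v_j$ in $\overline F$. Hence $\dim(\overline F)\geq\lceil n/2\rceil-1$, which is the first bound.

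For odd $n$, the second bound follows from the first by~(\ref{eq:chain}). For even $n$, the graph $F$ is connected, and each of its locating-dominating sets meets all $m$ blocks.
\end{proof}

\section{A reduction to twin-free graphs}\label{sec:twins}

In~\cite{ggm}, Statement 2 is proved by contracting the classes of twins, attaching leaves to some vertices of the quotient, lifting locating-dominating sets back to $G$, and showing that $\ltf$ is monotone. We keep the idea of using leaves but never change the vertex set, so that neither the quotient nor the monotonicity is needed.

Two vertices are twins exactly when their transposition is an automorphism. Therefore, being equal or twins is an equivalence relation, and a determining set omits at most one vertex of each \emph{twin class}. If $r(G)$ is the number of twin classes, this gives, as in~\cite{ggm},
\begin{equation}\label{eq:det}
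n-r(G)\leq\dete(G).
\end{equation}
Note also that a cut vertex has no twin, since a path through it could be rerouted through the twin.

\begin{lemma}\label{leaf}
Let $G$ be a connected graph of order $n\geq4$ with twins $u,v$. Then there is a connected graph $H$ on the same vertex set with $r(H)>r(G)$ and $\lambda(G)\leq\lambda(H)+1$.
\end{lemma}

\begin{proof}
The graph $G-v$ is connected, because $v$ has a twin. Let $p$ be a leaf of $G-v$ adjacent to $u$ if there is one, and let $p=u$ otherwise. Obtain $H$ from $G-v$ by attaching $v$ as a leaf to $p$.

Since $n\geq4$, the vertex $u$ is a cut vertex of $H$, and $v$ is the only leaf of $H$ adjacent to $p$. So neither $u$ nor $v$ has a twin in $H$. Any two twins of $H$ are thus twins of $G-v$ other than $u$. They are twins in $G$ as well, because there $v$ has the same neighbors among them as $u$. Hence the twin classes of $H$ refine those of $G$, and strictly so because $u$ and $v$ are now in different classes.

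A minimum locating-dominating set of $H$ contains $v$ or $p$. So $H$ has a locating-dominating set $D$ that contains both, with $|D|\leq\lambda(H)+1$. In $H$, the vertex $v$ has no neighbor outside $D$. Therefore $D\setminus\{v\}$ locates $V\setminus D$ in $H-v=G-v$, and $D$ is locating-dominating in $G$.
\end{proof}

\begin{theorem}\label{reduction}
For every $n\geq4$,
$$(\dim-\dete)(n)\leq(\lambda-\dete)(n)\leq\ltf(n).$$
\end{theorem}

\begin{proof}
The first inequality follows from~(\ref{eq:chain}). A connected graph $G$ of order $n$ becomes twin-free after at most $n-r(G)$ applications of Lemma~\ref{leaf}. By~(\ref{eq:det}), we get $\lambda(G)\leq\ltf(n)+\dete(G)$.
\end{proof}

\section{From one minimal locating-dominating set to three}\label{sec:minimal}

A dominating or locating-dominating set is \emph{minimal} if no proper subset has the same property. Ore~\cite{ore} showed that, in a graph without isolated vertices, the complement of a minimal dominating set is dominating. The analogue for locating-dominating sets of twin-free graphs is false~\cite[Figure 3]{ggm}; see~\cite[Theorem 4.2]{ggm} and~\cite{cfhl} for results that pair a dominating set with a locating-dominating one. We show that the analogue becomes true if the complement is given either part of a suitable partition of the minimal set.

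The aim of finding three parts, any two of which suffice, comes from~\cite{ggm}. Choosing one representative per trace is a device used in~\cite{fhls,bcfjm}. What replaces the rest of those arguments is the use of minimality in $(*)$ below.

\begin{theorem}\label{three}
Let $G$ be a twin-free graph without isolated vertices, let $D$ be a minimal locating-dominating set, and let $X=V\setminus D$. Then $D$ is the disjoint union of two sets $Y,Z$ such that $X\cup Y$ and $X\cup Z$ are locating-dominating.
\end{theorem}

\begin{proof}
For each nonempty trace on $X$ of a vertex of $D$, put exactly one vertex with that trace in $Y$, and let $Z=D\setminus Y$. Then $X$ locates $Y$, so $X\cup Z$ is locating-dominating. Moreover, $Y$ locates $X$: the set $D$ does, and each vertex of $D$ with a neighbor in $X$ has the same neighbors in $X$ as some vertex of $Y$.

Let $z\in Z$. The set $D\setminus\{z\}$ locates $X$, because it contains $Y$. By minimality, it does not locate $X\cup\{z\}$. Hence
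\begin{equation}
\text{the trace of $z$ on $D\setminus\{z\}$ is empty or equals that of some $x\in X$.}\tag{$*$}
\end{equation}
Since $Y$ locates $X$, the first case occurs exactly when $z$ has no neighbor in $Y$, and in the second case $x$ is determined by the trace of $z$ on $Y$. Consequently, a vertex of $Z$ with empty trace on $X\cup Y$ would be isolated. Likewise, two vertices $z,z'\in Z$ with the same trace on $X\cup Y$ would have the same trace on $D\setminus\{z,z'\}$, and so would be twins. Thus $X\cup Y$ locates $Z$.
\end{proof}

\subsection{The upper bound on $\ltf(n)$}

Averaging now gives Statement 3, in the slightly sharper form of~\cite{fhls}.

\begin{corollary}\label{twothirds}
Every twin-free graph of order $n$ without isolated vertices has a locating-dominating set of size at most $\lfloor\frac23n\rfloor$, and one can be found in polynomial time.
\end{corollary}

\begin{proof}
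Start with $D=V$ and go once through the vertices, deleting each one whose removal leaves $D$ locating-dominating. The resulting set is minimal, since the property passes to supersets. Form $X,Y,Z$ as in Theorem~\ref{three} by comparing traces. The three locating-dominating sets $X\cup Y$, $X\cup Z$ and $Y\cup Z=D$ have total size $2n$, so the smallest one will do.
\end{proof}

Theorems~\ref{lower} and~\ref{reduction} and Corollary~\ref{twothirds} complete the proof of Theorem~\ref{main}.

\subsection{Determining sets of twin-free graphs}

The greedy algorithm of~\cite{ggm} also produces a determining set of size at most $n/2$ (Theorem 5.6 there). This too follows from $(*)$.

\begin{corollary}\label{det}
In a connected twin-free graph $G$ of order $n\geq4$, the complement of every minimal locating-dominating set is determining. In particular, $\dete(G)+\lambda(G)\leq n$, and a determining set of size at most $\lfloor\frac n2\rfloor$ can be found in polynomial time.
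\end{corollary}

\begin{proof}
Let $D,X,Y,Z$ be as in the proof of Theorem~\ref{three}. Suppose that an automorphism $\phi$ fixes $X$ pointwise and sends some $z$ to $z'\neq z$. Then $z,z'\in D$ have the same trace on $X$, so they are not both in $Y$. Replacing $\phi$ by its inverse if necessary, assume that $z\in Z$. By $(*)$, we have $N(z)\cap D=W\setminus\{z\}$, where $W$ is empty or equals $N(x)\cap D$ for some $x\in X$. As $\phi$ preserves $D$ and $W$, we get $N(z')\cap D=W\setminus\{z'\}$. So $z$ and $z'$ are twins, a contradiction. Thus both $X$ and $D$ are determining, and we take the smaller.
\end{proof}

\section{Improving the constant to three fifths}\label{sec:better}

This section refines the method of Bousquet et al.~\cite{bcfjm}, and we claim no polynomial time algorithm for it. The extremal choice below is equivalent to theirs. The first case of Lemma~\ref{exchange} corresponds to their Claim 2.3, and inequality~(\ref{eq:second}) adapts their Claims 2.4 and 2.5. The new ingredient is the exchange in the second case of the lemma, which reveals twins in an induced subgraph.

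Say that $S$ \emph{separates} $A\subseteq V\setminus S$ if the vertices of $A$ have pairwise different traces on $S$, the empty trace being allowed. If $A\neq\emptyset$, then some subset of $S$ of size at most $|A|-1$ already separates $A$. This is Bondy's theorem~\cite{bondy}: choose vertices of $S$ one at a time, each increasing the number of traces.

Among all pairs $(X,Y)$ of disjoint vertex sets that separate each other, call those with $|X|+|Y|$ maximum \emph{optimal}. Given an optimal pair, let $Z=V\setminus(X\cup Y)$. Each $z\in Z$ has the same trace on $Y$ as a unique $x_z\in X$, since otherwise it could be added to $X$. Likewise, it has the same trace on $X$ as a unique $y_z\in Y$. Put
$$X_1=\{x_z:z\in Z\},\qquad Y_1=\{y_z:z\in Z\},\qquad U=X_1\cup Y_1\cup Z.$$

\begin{lemma}\label{exchange}
For every $z\in Z$, both $x_z$ and $y_z$ are twins of $z$ in the induced subgraph $G[U]$.
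\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $x_z$. Suppose that $w\in U\setminus\{z,x_z\}$ is adjacent to exactly one of $z$ and $x_z$. No vertex of $Y$ has this property, so $w\in Z\cup X_1$.

Assume first that $w\in Z$. Then $Y\cup\{w\}$ separates $X\cup\{z\}$. The vertex $y_w$ is adjacent to both or neither of $z,x_z$, so $w$ and $y_w$ have different traces on $X\cup\{z\}$. Hence $X\cup\{z\}$ separates $Y\cup\{w\}$, contrary to optimality.

Assume now that $w=x_{z'}$ with $z'\in Z$, so that $z'\neq z$. Since $w$ and $z'$ have the same neighbors in $Y$, replacing $w$ by $z'$ in $X$ gives another optimal pair. It leaves out both $z$ and $w$, and $x_z$ is unchanged. This is impossible by the first case.
\end{proof}

\begin{theorem}\label{threefifths}
Every twin-free graph $G$ of order $n$ without isolated vertices satisfies $\lambda(G)\leq\lfloor\frac35n\rfloor$.
\end{theorem}

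\begin{proof}
Let $k$ be the largest size of a set separated by its complement. At most one vertex of such a set has empty trace, so $\lambda(G)\leq n-k+1$. Fix an optimal pair $(X,Y)$, and note that $|X|,|Y|\leq k$. Let $U_1,\dots,U_c$ be the twin classes of $G[U]$. By Lemma~\ref{exchange}, the vertices $z,x_z,y_z$ always lie in one class. In particular, every class meets $Y_1$.

Let $R$ consist of one vertex from each class. For different $u,v\in U\setminus R$, some $w\notin\{u,v\}$ is adjacent to exactly one of them, as $G$ is twin-free. If $w\in U$, the same is true of the vertex of $R$ in its class. So $U\setminus R$ is separated by its complement, and
\begin{equation}\label{eq:first}
k\geq|X_1|+|Y_1|+|Z|-c.
\end{equation}

The vertices of $Y_1\cap U_i$ have different traces on $X$ and equal traces on $X_1$, so $X_0=X\setminus X_1$ separates them. Applying Bondy's theorem for each $i$, we find $S\subseteq X_0$ with $|S|\leq|Y_1|-c$ that separates every $Y_1\cap U_i$.

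We claim that $Y\cup S$ separates $(X_0\setminus S)\cup Z$. Two vertices of this set with the same trace on $Y$ must be vertices $z,z'\in Z$ with $x_z=x_{z'}$. Then $z,z',y_z,y_{z'}$ lie in one class $U_i$. If $z,z'$ also have the same trace on $S$, then so do $y_z,y_{z'}$, whence $y_z=y_{z'}$. Thus $z,z'$ have the same trace on $X\cup Y$ and are twins in $G[U]$. This makes them twins in $G$, a contradiction. The claim gives
\begin{equation}\label{eq:second}
k\geq|X|-|X_1|-|Y_1|+c+|Z|.
\end{equation}

Adding~(\ref{eq:first}) and~(\ref{eq:second}) yields $|X|+2|Z|\leq2k$, and so
$$2n=(|X|+2|Z|)+|X|+2|Y|\leq5k.$$
Hence $\lambda(G)\leq\frac35n+1$. Finally, apply this bound to the disjoint union of $q$ copies of $G$, which is twin-free and has no isolated vertices. A locating-dominating set of the union restricts to one in each copy, so $q\lambda(G)\leq\frac35qn+1$. Letting $q\to\infty$ finishes the proof.
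\end{proof}

Together with Theorems~\ref{lower} and~\ref{reduction}, this gives the following bounds.

\begin{corollary}
For every $n\geq14$,
$$\lceil\tfrac n2\rceil-1\leq(\dim-\dete)(n)\leq(\lambda-\dete)(n)\leq\ltf(n)\leq\lfloor\tfrac35n\rfloor.$$
\end{corollary}

\section{Concluding remarks and open questions}

The upper bounds of Theorem~\ref{main} rest on two facts about a single vertex. A twin can be turned into a leaf at the cost of at most one unit of $\lambda$ (Lemma~\ref{leaf}). And if a vertex of a minimal locating-dominating set is not needed to locate the complement, then its trace on the rest of the set is empty or copies that of an outside vertex (Theorem~\ref{three}).

Conjecture 2 of~\cite{ggm}, that $\ltf(n)=\lfloor n/2\rfloor$ for large $n$, is not settled here. Their Conjecture 1 includes the formula $(\dim-\dete)(n)=\lfloor n/2\rfloor-1$ for large $n$, and Theorem~\ref{lower} shows that this fails for every odd $n\geq15$. It is natural to ask whether the true value is $\lceil n/2\rceil-1$. We also leave open whether a set meeting the bound of Theorem~\ref{threefifths} can be found in polynomial time.

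\end{document}
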